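\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{opbm}{Open problem}

\begin{document}
\title[The Trudinger-Moser functional in arbitrary domains]{Critical points of the Trudinger-Moser functional in arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any planar open set, a solution of the Trudinger-Moser equation with maximum $\gamma\ge 7$ has Dirichlet energy at least $4\pi(1+\gamma^{-4}/10)$. This follows from an exact differential identity along the level sets, with no blow-up analysis. Hence all critical points of energy at most $4\pi$ are bounded by $7$, and positive critical points exist up to an explicit energy above $4\pi$ which does not depend on the domain. We also show that a generic Jordan domain, although simply connected, has infinitely many positive critical points at every energy above $4\pi$.
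\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be open, and let $H^1_0=H^1_0(\Omega)$ be the closure of $C^\infty_c(\Omega)$ in $H^1(\R^2)$. For $\beta>0$ we study the functional
$$F(u):=\int_\Omega\left(e^{u^2}-1\right)dx\qquad\text{on}\qquad \mathcal M_\beta:=\left\{v\in H^1_0~:~\int_\Omega|\nabla v|^2dx=\beta\right\}.$$
With the convention $\Delta=-\partial_{xx}-\partial_{yy}$, its positive critical points are the $u\in H^1_0$ which satisfy, for some $\lambda>0$,
\begin{equation}\label{E}\tag{$\mathcal E_\beta$}
\Delta u=2\lambda ue^{u^2},\quad u>0\ \text{ in }\Omega,\qquad \int_\Omega|\nabla u|^2dx=\beta .
\end{equation}

If $\Omega$ has finite area, $F$ is bounded on $\mathcal M_\beta$ exactly when $\beta\le4\pi$ (Trudinger \cite{Tr}, Moser \cite{Mo}). Maximizers exist also for $\beta=4\pi$, by Carleson-Chang \cite{CC}, Struwe \cite{St} and Flucher \cite{Fl}. On a smooth domain, Struwe \cite{St} found a solution of \eqref{E} for $4\pi<\beta<4\pi+\varepsilon(\Omega)$, and a second one for almost every such $\beta$. Lamm-Robert-Struwe \cite{LRS} obtained the second one for every $\beta$ in such an interval. The number $\varepsilon(\Omega)$ comes from a compactness argument.

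At larger energies the topology matters. On the disk there is no solution for large $\beta$ (Malchiodi-Martinazzi \cite{MM}). Malchiodi-Martinazzi-Thizy \cite{MMT} proved that a smooth bounded domain which is not simply connected has solutions for all $\beta>0$, and asked whether the energies are bounded on every simply connected domain. For smooth bounded domains this was recently confirmed by Hu-Wu-Zou \cite{HWZ} and Chen-Luo-Peng-Zhong \cite{CLPZ}.

A key fact in \cite{MMT} is that a concentrating peak carries slightly \emph{more} energy than $4\pi$. It was established by Mancini-Martinazzi \cite{ManMar} on the disk, by Thizy \cite{Th} on smooth domains, and by De Marchis-Malchiodi-Martinazzi-Thizy \cite{DMMT} on closed surfaces. These results are asymptotic. They concern a blowing-up sequence on a fixed domain, and rest on expansions of high order around a bubble (see also \cite{DT}). Our main result is an explicit inequality, valid for each solution on each open set.

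\begin{thm}\label{T1}
Let $\Omega\subset\R^2$ be any open set, let $\lambda>0$, and let $u\in H^1_0$ be a weak solution, of any sign, of $\Delta u=2\lambda ue^{u^2}$. Then $u$ is bounded. If $\gamma:=\sup_\Omega|u|\ge7$, then
$$\int_\Omega|\nabla u|^2dx\ \ge\ 4\pi\left(1+\frac1{10\,\gamma^4}\right).$$
\end{thm}

The power $\gamma^{-4}$ is optimal, since on the disk the energy is $4\pi+O(\gamma^{-4})$ by \cite{ManMar}. Set
$$\beta_0:=4\pi\left(1+\frac{1}{10\cdot7^4}\right)>4\pi+5\cdot10^{-4}.$$

\begin{thm}\label{T2}
Let $\Omega\subset\R^2$ be a connected open set of finite area. For every $\beta\in(0,\beta_0)$, Problem \eqref{E} has a solution $u$ with $\sup u<7$, which maximizes $F$ on $\{v\in\mathcal M_\beta:|v|\le7\}$. If $\beta\le4\pi$, then $u$ maximizes $F$ on all of $\mathcal M_\beta$, and every critical point $v$ of $F|_{\mathcal M_\beta}$ satisfies $\sup|v|<7$.
\end{thm}

Thus the gap in Struwe's existence theorem is universal and needs no regularity of the boundary. The existence of maximizers for $\beta\le4\pi$ is of course known. What is new in that range is that they are bounded by an absolute constant. Together with the degree formula of \cite{MMT} we also get a second solution.

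\begin{cor}\label{C1}
Let $\Omega$ be a smooth bounded domain with Euler characteristic $\chi(\Omega)\ne0$, for instance a simply connected one. Then \eqref{E} has at least two solutions for every $\beta\in(4\pi,\beta_0)$.
\end{cor}

Above $4\pi$ the behaviour of rough domains is very different from that of smooth ones. Let $\mathcal J$ be the space of continuous injective maps $\mathbb S^1\to\R^2$ with the uniform distance. It is a $G_\delta$ subset of $C(\mathbb S^1,\R^2)$, hence a Baire space.

\begin{thm}\label{T3}
There is a dense $G_\delta$ subset of $\mathcal J$ such that, if $\Omega$ is the interior of one of its curves, then \eqref{E} is solvable for every $\beta>0$. Moreover, for every $\beta>4\pi$ the set of solutions is unbounded in $L^\infty$, and in particular infinite.
\end{thm}

So the question of \cite{MMT} has a negative answer for general bounded simply connected domains, and some regularity is necessary in \cite{CLPZ,HWZ}. Theorem \ref{T3} also shows that on a single domain the $L^\infty$ bound of Theorem \ref{T2} can fail at all energies $\beta>4\pi$.

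We now describe the proofs. As in Talenti \cite{Ta}, the isoperimetric inequality turns the equation into a system of ordinary differential inequalities for the area, flux and energy of the sets $\{u>t\}$. For the Liouville equation this classical method yields Bol's inequality and the lower bound $8\pi$ for the mass of a bubble \cite{Ba,CL,Su}. Guo \cite{Gu} recently used it on balls to prove symmetry of Trudinger-Moser critical points, before studying the radial problem with the value of $u$ as variable. The difficulty for us is that the effect to be detected has relative size $\gamma^{-4}$. The new ingredient is a polynomial $\Gamma$ in the level set quantities which solves a linear equation with nonnegative source, see \eqref{key}. The terms of relative size $1$ and $\gamma^{-2}$ cancel identically in it, and the isoperimetric deficit enters with the good sign.

Theorem \ref{T3} uses Theorem \ref{T1} to produce solutions of nonzero degree on an energy interval of length greater than $4\pi$. We then shift this interval by attaching small disks, in the spirit of Dancer's domain perturbations \cite{Da}.

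The constants $7$ and $\beta_0$ are not optimal, and we have not been able to prove the natural sharp statement.

\begin{opbm}
Is every energy of a positive critical point on the disk also the energy of a positive critical point on each planar domain of finite area?
\end{opbm}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
Let $f(t):=2te^{t^2}$. For $T\in(0,\infty]$, let $f_T$ be the odd function with $f_T(t)=f(\min\{t,T\})$ for $t\ge0$. The following estimate is proved in Section \ref{S3}.

\begin{prop}\label{P1}
Let $\Omega\subset\R^2$ be open, $\lambda>0$ and $T\in(0,\infty]$. Let $u\in H^1_0$ be a weak solution of $\Delta u=\lambda f_T(u)$. Then $\sup u<\infty$. If $\gamma:=\min\{T,\sup u\}\ge7$, then
$$\int_\Omega|\nabla u^+|^2dx\ge4\pi\left(1+\frac1{10\,\gamma^4}\right).$$
\end{prop}

\subsection{Energies below $\beta_0$}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{P1} with $T=\infty$ to $u$ and to $-u$.
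\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $T<\infty$ set $F_T(v):=\int_\Omega\int_0^{|v|}f_T(s)\,ds\,dx$. Since $f_T$ is bounded and $|\Omega|<\infty$, this functional is $C^1$ and weakly continuous on $H^1_0$. So it has a maximizer $u_T\ge0$ on the set $\{\int_\Omega|\nabla v|^2dx\le\beta\}$. As $F_T$ increases strictly along rays, $u_T\in\mathcal M_\beta$. Hence $\Delta u_T=\lambda f_T(u_T)$ for some $\lambda>0$, and $u_T>0$ by the strong maximum principle.

Let $\beta<\beta_0$. Proposition \ref{P1} with $T=7$ gives $\sup u_7<7$, so $u_7$ solves \eqref{E}. It maximizes $F$ on $\{v\in\mathcal M_\beta:|v|\le7\}$, because $F=F_7$ on this set.

Now let $\beta\le4\pi$. Proposition \ref{P1} gives $\sup u_T<7$ for every $T\ge7$. Therefore every $v\in\mathcal M_\beta$ satisfies
$$F_T(v)\le F_T(u_T)=F_7(u_T)\le F_7(u_7)=F(u_7).$$
Letting $T\to\infty$, we get $F(v)\le F(u_7)$ by monotone convergence. The bound on all critical points is Theorem \ref{T1}.
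\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By \cite[Theorem 1.2]{MMT}, the total Leray-Schauder degree of the solutions of \eqref{E} is well defined. It equals $1$ for $\beta\in(0,4\pi]$ and $1-\chi(\Omega)$ for $\beta\in(4\pi,8\pi]$.

Fix $\beta\in(4\pi,\beta_0)$. Testing the equation with a first Dirichlet eigenfunction gives $2\lambda<\lambda_1(\Omega)$. Hence the solutions with $\max u\le7$ and energy in $[4\pi,\beta]$ form a compact subset of $C^1(\bar\Omega)$. By Theorem \ref{T1} none of them has $\max u=7$. So the degree of the solutions with $\max u<7$ is the same at the energies $4\pi$ and $\beta$. At $4\pi$ these are all the solutions, and this degree is $1$. At $\beta$, the solutions with $\max u>7$ therefore have degree $-\chi(\Omega)\neq0$.
\end{proof}

\subsection{The degree on varying domains}
Fix a disk $B_R$ and let $X:=L^\infty(B_R)$, with norm $\|\cdot\|$. Let $\mathcal O$ be the family of nonempty open sets $\Omega\subset B_R$ whose complement $\Omega^c$ in $\R^2$ is connected. We give it the distance
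$$d(\Omega,\Omega'):=\sup_{x\in\R^2}\big|\operatorname{dist}(x,\Omega^c)-\operatorname{dist}(x,\Omega'^c)\big|.$$
For $h\in X$, let $G_\Omega h\in H^1_0(\Omega)$ be the solution of $\Delta w=h$ in $\Omega$, extended by zero. By Lemma \ref{LA}, the operator $G_\Omega:X\to X$ is compact and depends continuously on $\Omega\in\mathcal O$ in the operator norm.

With $g(t):=f(t^+)$, define
$$Q_\Omega(u):=\int g(u)\,G_\Omega g(u)\,dx=\int|\nabla G_\Omega g(u)|^2dx$$
and, where $Q_\Omega(u)>0$,
$$K_{\Omega,\beta}(u):=\left(\frac{\beta}{Q_\Omega(u)}\right)^{1/2}G_\Omega g(u).$$
If $\Omega$ is connected, the fixed points of $K_{\Omega,\beta}$ solve \eqref{E}.

A bounded open set $U\subset X$ is called \emph{admissible} for $(\Omega,\beta)$ if $\inf_UQ_\Omega>0$, the map $K_{\Omega,\beta}$ has no fixed point on $\partial U$, and $\deg(\mathrm{Id}-K_{\Omega,\beta},U,0)\ne0$. In this case $\|u-K_{\Omega,\beta}(u)\|$ is bounded away from zero on $\partial U$, by compactness. Moreover $K_{\Omega',\beta'}\to K_{\Omega,\beta}$ uniformly on $\bar U$ as $(\Omega',\beta')\to(\Omega,\beta)$. So $U$ is also admissible for all $(\Omega',\beta')$ near $(\Omega,\beta)$.

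Let $J\subset(0,\infty)$ be a compact interval and $k\ge0$. We say that $\Omega$ has property $P(J,k)$ if for each $\beta\in J$ there is an admissible set contained in $\{\|u\|>k\}$. Covering $J$ by finitely many intervals, we see that
\begin{equation}\label{open}
\{\Omega\in\mathcal O:\ \Omega\text{ has property }P(J,k)\}\quad\text{is open in }\mathcal O .
\end{equation}

\begin{lem}\label{L1}
Every connected $\Omega\in\mathcal O$ has property $P(J,0)$ for all compact intervals $J\subset(0,\beta_0)$.
\end{lem}

\begin{proof}
For $s\in[0,1]$ let $g_s:=(1-s)g+s$, and define $Q^s$ and $K^s_b$ as $Q_\Omega$ and $K_{\Omega,b}$, with $g_s$ in place of $g$. Note that $g_s(t)\ge t^+/7$ for $t\le7$.

Suppose that $u=K^s_b(u)$ and $\|u\|\le7$. Then $u\ge0$ and $\Delta u=\lambda g_s(u)$ for some $\lambda>0$. Testing with a first eigenfunction gives $\lambda\le7\lambda_1(\Omega)$. So $0\le\Delta u\le C$ with $C=C(\Omega)$, and therefore
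$$b=\int_\Omega u\,\Delta u\,dx\le C\int_\Omega u\,dx.$$
By Lemma \ref{LA} all such $u$ are equicontinuous. With the Poincar\'e inequality, this shows that $\|u\|<7$ when $b$ is small, uniformly in $s$.

Fix $\beta\in(0,\beta_0)$. Choose $b\in(0,\beta)$ small in this sense, and so small that the constant value of the map $K^1_b$ has norm less than $7$. Set
$$U:=\left\{u\in X:\ \|u\|<7,\ \int_\Omega u^+dx>\frac b{2C}\right\}.$$
If $\zeta\in C^\infty_c(\Omega)$ takes values in $[0,1]$ and is close enough to $1$ in $L^1(\Omega)$, then $\int g_s(u)\zeta\,dx$ has a positive lower bound for $u\in\bar U$ and $s\in[0,1]$. This integral is at most $Q^s(u)^{1/2}\|\nabla\zeta\|_{L^2}$. So $Q^s$ has a positive lower bound as well.

By Theorem \ref{T1}, $K^0_{b'}$ has no fixed point on $\partial U$ for $b'\in[b,\beta]$. By the choice of $b$, neither has $K^s_b$ for $s\in[0,1]$. Finally $K^1_b$ is a constant map with value in $U$. Hence $\deg(\mathrm{Id}-K_{\Omega,\beta},U,0)=1$.
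\end{proof}

\subsection{Adding a small disk}
We use the following known fact. Let $u_n$ be positive solutions of $\Delta u_n=\lambda_nf(u_n)$ on the unit disk, with zero boundary values. Then
\begin{equation}\label{disk}
\max u_n\to\infty\quad\Longrightarrow\quad\int|\nabla u_n|^2dx\to4\pi\ \text{ and }\ \lambda_n\to0 .
\end{equation}
The first limit is due to \cite{MM}, and the second then follows from \cite[Theorem 2.1]{MMT}.

\begin{lem}\label{L2}
Let $0<\lambda_-<\lambda_+$, $\eta>0$ and $k\ge1$. For every disk $D$ of sufficiently small radius there is $L>k$ with the following properties.
\begin{enumerate}
\item If $0<\lambda\le\lambda_+$ and $w=\lambda G_Dg(w)\ne0$, then $\|w\|>k$ and $\left|\int|\nabla w|^2dx-4\pi\right|\le\eta$. If also $\lambda\ge\lambda_-$, then $\|w\|<L$.
\item On $W:=\{w\in L^\infty(D):k<\|w\|<L\}$ we have $\deg(\mathrm{Id}-\lambda_+G_Dg,W,0)=-1$.
\end{enumerate}
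\end{lem}

\begin{proof}
Let $\varphi_1>0$ be a first eigenfunction of $D$. A nonzero solution is positive, and testing with $\varphi_1$ gives
$$2\lambda<\lambda_1(D)\le2\lambda e^{\|w\|^2}.$$
So $\|w\|\to\infty$ as the radius tends to $0$, uniformly for $\lambda\le\lambda_+$. The energy is invariant under dilations, and the first assertion of (1) follows from \eqref{disk}. Now fix $D$ small, with $\lambda_+<\lambda_1(D)$. By \eqref{disk} again, there is $L>k$ which strictly bounds all solutions with $\lambda\in[\lambda_-,\lambda_1(D)]$. This proves (1).

Decreasing $\lambda$ from $\lambda_+$ to $0$ shows that the degree on $\{\|w\|<k\}$ is $1$. On $\{\|w\|<L\}$ we increase $\lambda$ to $\lambda_1(D)$, and then pass to the equation $w=\lambda_1(D)G_Dg(w)+s\varphi_1$ with $s\in[0,1]$. Testing with $\varphi_1$ shows that its only solution is $w=0$ with $s=0$. So the degree on $\{\|w\|<L\}$ is $0$, and (2) follows.
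\end{proof}

\begin{prop}\label{P2}
Let $\Omega\in\mathcal O$ have property $P(J,0)$, and let $k\ge1$. Let $D$ be a disk with $\bar D\cap\bar\Omega=\emptyset$ and $\Omega\cup D\in\mathcal O$. If the radius of $D$ is small enough, then $\Omega\cup D$ has property $P(J+4\pi,k)$.
\end{prop}

\begin{proof}
By compactness of $J$ there are $\eta\in(0,\min J)$ and finitely many sets $U_i$ with the following property. For each $\beta\in J$, one of them is admissible for $(\Omega,\beta')$ whenever $|\beta'-\beta|\le\eta$. Let $0<q_-\le Q_\Omega\le q_+$ on all the $\bar U_i$, and set
$$\lambda_-^2:=\frac{\min J-\eta}{q_+},\qquad\lambda_+^2:=\frac{\max J+4\pi}{q_-}.$$
Take $D$, $L$ and $W$ as in Lemma \ref{L2}. Fix $\beta\in J$, and let $U$ be the corresponding set $U_i$.

Write $X=X_1\oplus L^\infty(D)$ with $X_1:=L^\infty(B_R\setminus D)$, and put $V:=U\cap X_1$. Since $K_{\Omega,\beta}$ takes values in $X_1$, the reduction property of the degree shows that its degree on $V$ equals its degree on $U$. For $(v,w)\in\bar V\times\bar W$ and $s\in[0,1]$ define
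$$\Lambda_s:=\left(\frac{\beta+4\pi s}{Q_\Omega(v)+sQ_D(w)}\right)^{1/2},\qquad H_s(v,w):=\Lambda_s\,\big(G_\Omega g(v),\,G_Dg(w)\big).$$
Then $H_1=K_{\Omega\cup D,\beta+4\pi}$.

Let $(v,w)$ be a fixed point of $H_s$, and let $b_v,b_w$ be the Dirichlet energies of $v$ and $w$. Then
$$b_v=\Lambda_s^2Q_\Omega(v),\qquad b_v+sb_w=\beta+4\pi s .$$
As $\Lambda_s\le\lambda_+$ and $w\ne0$, Lemma \ref{L2} gives $\|w\|>k$ and $|b_w-4\pi|\le\eta$. Hence $|b_v-\beta|\le\eta$. Since $v$ is a fixed point of $K_{\Omega,b_v}$, it does not lie on $\partial U$. Also $\Lambda_s^2=b_v/Q_\Omega(v)\ge\lambda_-^2$, so $\|w\|<L$. Thus $H_s$ has no fixed point on $\partial(V\times W)$.

For $s=0$ the first component of $H_s$ is $K_{\Omega,\beta}(v)$, and $\Lambda_0\in[\lambda_-,\lambda_+]$. In the second component we deform $\Lambda_0$ linearly to $\lambda_+$. By Lemma \ref{L2} this creates no fixed point on the boundary. The product formula now gives
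$$\deg(\mathrm{Id}-H_1,V\times W,0)=-\deg(\mathrm{Id}-K_{\Omega,\beta},U,0)\ne0 .$$
So $V\times W\subset\{\|u\|>k\}$ is admissible for $(\Omega\cup D,\beta+4\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For integers $j\ge2000$, so that $4\pi+1/j<\beta_0$, let $\mathcal J_j$ be the set of curves whose interior has property $P([4\pi+1/j,4\pi j],j)$ for some disk $B_R$ containing the curve.

\emph{The set $\mathcal J_j$ is open.} If two curves of $\mathcal J$ are at uniform distance at most $\varepsilon$, they have the same winding number around each point at distance more than $\varepsilon$ from one of them. So their interiors satisfy $d(\Omega,\Omega')\le2\varepsilon$, and \eqref{open} applies.

\emph{The set $\mathcal J_j$ is dense.} Simple closed polygons are dense in $\mathcal J$. Take one, with interior $\Omega_0$, and fix a small neighbourhood $N$ of the midpoint of a side. By Lemma \ref{L1}, $\Omega_0$ has property $P(J_0,0)$ with $J_0:=[1/j,4\pi+1/j]$.

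Choose successively disks $D_1,\dots,D_j\subset N$, with closures disjoint from each other and from $\bar\Omega_0$, and set $\Omega_i:=\Omega_{i-1}\cup D_i$. If $D_i$ is small enough, $\Omega_i$ has property $P(J_0+4\pi i,j)$ by Proposition \ref{P2}. Since $d(\Omega_i,\Omega_{i-1})$ is at most the radius of $D_i$, by \eqref{open} it also keeps the properties $P(J_0+4\pi l,j)$ for $1\le l<i$. The intervals $J_0+4\pi l$, $1\le l\le j$, cover $[4\pi+1/j,4\pi j]$.

Finally, join each disk to $\Omega_0$ by a corridor in $N$, the corridors being disjoint. The result is a Jordan domain, which tends to $\Omega_j$ in $\mathcal O$ as the widths of the corridors tend to $0$. For thin corridors it has property $P([4\pi+1/j,4\pi j],j)$. Its boundary has a parametrization as close as we wish to that of $\partial\Omega_0$, provided $N$ is small.

By Baire's theorem, $\bigcap_j\mathcal J_j$ is a dense $G_\delta$ set. On the interior of any of its curves, for each $\beta>4\pi$ and all large $j$, Problem \eqref{E} has a solution with $\sup u>j$. The energies $\beta\le4\pi$ are covered by Theorem \ref{T2}.
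\end{proof}

\section{A differential identity along the level sets}\label{S3}
In this section we prove Proposition \ref{P1}. We extend $u$ by zero and assume $u^+\not\equiv0$. By Trudinger's theorem applied to $(|u|-1)^+$, we have $f_T(u)\in L^2(\Omega)$. Hence $u\in W^{2,2}_{\rm loc}(\Omega)$.

\subsection{The level set system}
For $t>0$ define
$$A(t):=|\{u>t\}|,\qquad p(t):=\frac\lambda{4\pi}\int_{\{u>t\}}f_T(u)\,dx .$$
We have $\Delta u=0$ almost everywhere on $\{\nabla u=0\}$, whereas $\Delta u>0$ on $\{u>0\}$. So $\nabla u\ne0$ almost everywhere on $\{u>0\}$. By the coarea formula, $A$ and $p$ are locally absolutely continuous on $(0,\infty)$.

\begin{lem}\label{L3}
For almost every $t\in(0,\sup u)$,
\begin{equation}\label{kappa}
\kappa(t):=-\frac{p(t)A'(t)}{A(t)}\ge1 .
\end{equation}
Moreover $\sup u<\infty$.
\end{lem}

\begin{proof}
Testing the equation with $\min\{(u-t)^+,h\}$, $h>0$, gives
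$$\int_{\{t<u<t+h\}}|\nabla u|^2dx\le4\pi h\,p(t).$$
The isoperimetric inequality, the coarea formula and the Cauchy-Schwarz inequality then yield
$$\int_t^{t+h}\sqrt{4\pi A(s)}\,ds\le\int_{\{t<u<t+h\}}|\nabla u|\,dx\le\big(A(t)-A(t+h)\big)^{1/2}\big(4\pi h\,p(t)\big)^{1/2}.$$
Dividing by $h$ and letting $h\to0$, we get \eqref{kappa}.

Since $f_T(u)\in L^2$, we have $p\le C\sqrt A$. So \eqref{kappa} gives $1\le-2C(\sqrt A)'$ almost everywhere on $(0,\sup u)$. Hence $\sup u\le1+2C\sqrt{A(1)}$.
\end{proof}

Recall that $\gamma=\min\{T,\sup u\}$. For $t\in(0,\gamma]$ set
\begin{gather*}
z(t):=\frac\lambda{4\pi}f(t)A(t),\qquad E(t):=\int_t^\gamma p(s)\,ds,\\
m(t):=t\,p(t)+E(t),\qquad\xi(t):=t\,p(t)-E(t).
\end{gather*}
By Fubini's theorem and the equation tested with $u^+$,
\begin{equation}\label{mass}
4\pi m(t)=\lambda\int_{\{u>t\}}\min\{u,\gamma\}f_T(u)\,dx\le\int_\Omega|\nabla u^+|^2dx .
\end{equation}
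We have $p'=\lambda fA'/(4\pi)$ on $(0,\gamma)$ and $f'/f=2t+1/t$. Hence, almost everywhere on $(0,\gamma)$,
\begin{equation}\label{system}
p'=-\frac{\kappa z}p,\qquad z'=\Big(2t+\frac1t\Big)z+p',\qquad m'=tp',\qquad\xi'=m'+2p .
\end{equation}
Since $f_T$ is nondecreasing and $p$ is nonincreasing, we also have
\begin{equation}\label{elem}
z\le p,\qquad E\le(\gamma-t)p,\qquad m\le\gamma p,\qquad(2t-\gamma)p\le\xi\le tp .
\end{equation}
At the top level,
\begin{equation}\label{top}
z(\gamma)=p(\gamma)=:p_0\ge0,\qquad E(\gamma)=0 .
\end{equation}
Indeed, either $\{u>\gamma\}$ is null and $p_0=0$, or $\gamma=T$ and $f_T(u)=f(\gamma)$ on this set.

\subsection{The identity}
Define
$$\Gamma:=tz-(1-m)\,\xi .$$
In the core of a Liouville bubble of large height one has $\xi\approx m$, and $tz\approx m(1-m)$ is the equality case of Bol's inequality. The use of $\xi$ in place of $m$ removes the next order as well.

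\begin{lem}\label{L4}
We have $\Gamma(\gamma)=\gamma^2p_0^2$ and, almost everywhere on $(0,\gamma)$,
\begin{equation}\label{key}
-\xi\,\Gamma'+2p\,\Gamma=2z\big[(\kappa-1)t^2\xi+E\big].
\end{equation}
\end{lem}

\begin{proof}
The value at $\gamma$ follows from \eqref{top}. By \eqref{system},
\begin{align*}
\Gamma'&=2(1+t^2)z+m'+m'\xi-(1-m)(m'+2p)\\
&=2(1+t^2)z+m'(\xi+m)-2p(1-m).
\end{align*}
Since $\xi+m=2tp$ and $m'=-\kappa tz/p$, this becomes
$$-\Gamma'=2(\kappa-1)t^2z-2z+2p(1-m).$$
Multiply by $\xi$, and use $(1-m)\xi=tz-\Gamma$ and $tp-\xi=E$.
\end{proof}

From now on we assume that $\gamma\ge7$, and we set $t_1:=2\gamma/3$. On $[t_1,\gamma)$ we have $p>0$, hence $\xi>0$ by \eqref{elem}.

\begin{lem}\label{L5}
If $m(t_1)\le2$, then on $[t_1,\gamma)$
$$\frac\Gamma\xi\ge\frac{m^2}{6\gamma^4}.$$
\end{lem}

\begin{proof}
The function $m$ is nonincreasing. So $tp\le2$ on $[t_1,\gamma]$, and in particular $p\le1$ there. Write \eqref{key} as
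$$-\Gamma'=\sigma-\frac{2p}\xi\,\Gamma,\qquad\sigma:=2z\Big[(\kappa-1)t^2+\frac E\xi\Big]\ge0 .$$
By \eqref{elem}, $0<2p/\xi\le2/(2t-\gamma)$, which is bounded on $[t_1,\gamma)$. Since $\Gamma(\gamma)\ge0$, integrating this linear equation downwards from $\gamma$ gives $\Gamma\ge0$. Consequently
$$-\Big(\frac\Gamma{2t-\gamma}\Big)'\ge\frac\sigma{2t-\gamma}\ge\frac\sigma\gamma,$$
and therefore
\begin{equation}\label{Gam}
\Gamma(t)\ge\frac{2t-\gamma}\gamma\left(\gamma^2p_0^2+\int_t^\gamma\sigma\,ds\right).
\end{equation}

We now bound the source from below. Using $\xi\le tp$ and $z/p=|p'|-(\kappa-1)z/p$, we get
$$\sigma\ge\Big(2t^2-\frac{2E}{tp}\Big)(\kappa-1)z+\frac{2E}t|p'|\ge(\kappa-1)z+\frac2\gamma E|p'| .$$
In the last step we used $2E/(tp)\le2(\gamma-t)/t\le1$. Let
$$N(t):=\frac{p_0^2}2+\int_t^\gamma(\kappa-1)z\,ds .$$
Since $p\ge z$ and $\kappa z=-(p^2/2)'$, for $s\in[t,\gamma]$ we have
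$$E(s)\ge\int_s^\gamma z\,dr=\frac{p(s)^2}2-N(s)\ge\frac{p(s)^2}2-N(t).$$
Together with $p\le1$, this gives
$$\int_t^\gamma E|p'|\,ds\ge\frac{p(t)^3-p_0^3}6-N(t).$$
Also $\gamma^2p_0^2-p_0^3/(3\gamma)\ge p_0^2/2$. Hence
$$\gamma^2p_0^2+\int_t^\gamma\sigma\,ds\ge\frac{p(t)^3}{3\gamma}+\Big(1-\frac2\gamma\Big)N(t)\ge\frac{p(t)^3}{3\gamma}.$$
Inserting this in \eqref{Gam}, and using $\xi\le tp$, $t\ge2\gamma/3$ and $p\ge m/\gamma$, we conclude that
$$\frac\Gamma\xi\ge\frac{2t-\gamma}t\cdot\frac{p^2}{3\gamma^2}\ge\frac{m^2}{6\gamma^4}.$$
\end{proof}

\subsection{Proof of Proposition \ref{P1} (completed)}
By Lemma \ref{L3} and \eqref{mass}, it remains to show that
\begin{equation}\label{goal}
m(t_1)\ge1+\frac1{10\,\gamma^4}.
\end{equation}
We may assume that $m(t_1)\le2$. Let $\delta:=1/(6\gamma^4)$. By \eqref{kappa}, \eqref{system}, \eqref{elem} and Lemma \ref{L5}, almost everywhere on $(t_1,\gamma)$,
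\begin{align*}
-m'\ge\frac{tz}p&\ge(2t-\gamma)\frac{tz}\xi=(2t-\gamma)\Big(1-m+\frac\Gamma\xi\Big)\\
&\ge(2t-\gamma)\big(1-m+\delta m^2\big).
\end{align*}
Since $m^2\ge2m-1$, it follows that
$$(m_*-m)'\ge(1-2\delta)(2t-\gamma)(m_*-m),\qquad m_*:=\frac{1-\delta}{1-2\delta}\in[1+\delta,1+2\delta].$$
We have $\int_{t_1}^\gamma(2t-\gamma)\,dt=2\gamma^2/9$ and $m(\gamma)\ge0$. Integrating, we find
$$m_*-m(t_1)\le m_*\exp\Big(-(1-2\delta)\frac{2\gamma^2}9\Big)\le1.01\,e^{-2\gamma^2/9}.$$
The function $\gamma^4e^{-2\gamma^2/9}$ decreases for $\gamma\ge3$, and it is smaller than $0.045$ at $\gamma=7$. Therefore
$$m(t_1)\ge1+\Big(\frac16-0.046\Big)\gamma^{-4},$$
which implies \eqref{goal}.\hfill$\square$

\begin{rem}
\upshape The argument uses only the levels above $2\gamma/3$, so it applies to each peak separately. Let $T=\infty$, and let $\omega$ be a connected component of $\{u>s\}$, $s>0$, with $\gamma:=\sup_\omega u\ge\max\{7,3s/2\}$. Replacing $\{u>t\}$ by $\{u>t\}\cap\omega$ throughout, we obtain
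$$\lambda\int_\omega uf(u)\,dx\ge4\pi\Big(1+\frac1{10\,\gamma^4}\Big).$$
Hence a solution with $n$ disjoint such peaks has energy larger than $4\pi n$. This is a non-asymptotic counterpart, with a smaller constant, of \cite[Theorem 2.3]{MMT} for the exponent $2$.
\end{rem}

\appendix
\section{Properties of the Green operator}
The following is a quantitative form of a well-known continuity property of planar Dirichlet problems, see \v Sver\'ak \cite{Sv}.

\begin{lem}\label{LA}
There is $C=C(R)$ such that, for all $\Omega,\Omega'\in\mathcal O$ and $h\in X$, the function $G_\Omega h$ is continuous on $\R^2$ and
$$|G_\Omega h(x)|\le C\|h\|\operatorname{dist}(x,\Omega^c)^{2/5},\qquad\|G_\Omega h-G_{\Omega'}h\|\le C\|h\|\,d(\Omega,\Omega')^{2/5}.$$
Moreover $G_\Omega$ maps bounded subsets of $X$ to equicontinuous sets, and so it is compact.
\end{lem}

\begin{proof}
Since $\Omega^c$ is connected and unbounded, all boundary points of $\Omega$ are regular. Hence $G_\Omega h$ is continuous. Let $w:=G_\Omega1$, so that $|G_\Omega h|\le\|h\|w$ and $0\le w\le R^2/4$.

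Let $x\in\Omega$, let $a\in\Omega^c$ be a nearest point, and put $\rho:=|x-a|$. We may assume that $\rho<1$, and we set $r:=\rho^{1/5}$. The set $\Omega^c$ meets every circle centred at $a$. By Beurling's projection theorem \cite[Chapter III]{GM}, the harmonic measure of $\partial B_r(a)$ in $\Omega\cap B_r(a)$, seen from $x$, is at most $C(\rho/r)^{1/2}$. Applying the maximum principle to $w-(r^2-|\cdot-a|^2)/4$, we get
$$w(x)\le\frac{r^2}4+C\Big(\frac\rho r\Big)^{1/2}\le C\rho^{2/5}.$$
This is the first estimate. Together with interior gradient estimates it gives equicontinuity.

Finally, $G_\Omega h-G_{\Omega'}h$ is continuous, and harmonic in $\Omega\cap\Omega'$. Outside this set, the distances to $\Omega^c$ and to $\Omega'^c$ are both at most $d(\Omega,\Omega')$. The second estimate follows from the first and the maximum principle.
\end{proof}

\end{document}
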